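\documentclass[a4paper,11pt]{article}
\usepackage[top=3cm,bottom=3cm,left=2.3cm,right=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\law}{\operatorname{law}}
\renewcommand{\le}{\leqslant}
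\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Uniqueness of energy solutions to SDEs with supercritical\\ distributional drift of arbitrary divergence: the exact range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider SDEs with additive noise and distributional drift in dimension $d\ge2$. Gr\"afner and Perkowski showed that energy solutions are unique in law if, up to a scaling-critical perturbation, the drift is divergence-free and lies in $L^p_TB^{-\gamma}_{p,1}$ with $p\ge\frac2{1-\gamma}$. We determine exactly when the assumption on the divergence can be dropped. For $p\in[2,\infty]$ and $\gamma\in[0,1]$, energy solutions on $\T^d$ are unique for every $b\in L^p_TB^{-\gamma}_{p,1}$ if and only if $p\ge\frac2{1-\gamma}$ and $\gamma\le\frac23$. The uniqueness statement also holds on $\R^d$, needs no enhancement of the drift, and allows arbitrary locally square integrable perturbations. A quadratic version of the energy estimate restores uniqueness for $\gamma\in(\frac23,1]$. We also prove a superposition principle which constructs energy solutions for drifts in $L^2_TH^{-1}$.
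\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about uniqueness in law and the Markov property for
\begin{equation}\label{SDE}
\dd X_t=b(t,X_t)\dd t+\sqrt2\,\dd B_t,\qquad X_0\sim\mu,
\end{equation}
on $M\in\{\T^d,\R^d\}$, $d\ge2$, when $b$ is a distribution in space and nothing is known about $\nabla\cdot b$.

The space $L^q_TB^{-\gamma}_{p,r}$ is supercritical for the diffusive scaling if $\frac dp+\frac2q>1-\gamma$. Distributional drifts without structure are usually treated in the subcritical regime. For $\gamma<\frac12$ the Kolmogorov equation can then be solved directly \cite{FIR17}. For $\gamma\in(\frac12,\frac23)$ one has to prescribe a second order object in addition to $b$ \cite{DD16,CC18}, and without it the usual notion of weak solution is not unique \cite{KP23}.

Much more is possible if the singular part of $b$ is divergence-free. Gr\"afner and Perkowski \cite{GP24} work with \emph{energy solutions}, a notion that comes from singular SPDEs \cite{GJ14,GJ13}. These are solutions of the martingale problem for which $\int_0^\cdot f(s,X_s)\dd s$ is controlled in probability by the norms of $f$ in $L^1_TL^1$ and in $L^2_TH^{-1}$; see Definition~\ref{def:energy}. For a matrix field $A$ write $b(A)^i=\sum_k\partial_kA_{ki}$. Theorem~1 of \cite{GP24} gives weak well-posedness for $b=b_1+b_2$, where $b_2$ is a function in a scaling-critical space and
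\[
\nabla\cdot b_1=0,\qquad b_1\in L^2_TL^2\quad\text{or}\quad b_1=b(A)\text{ with $A$ bounded and antisymmetric},
\]
under a further integrability condition that is used for existence. By interpolation, uniqueness follows for divergence-free $b_1\in L^p_TB^{-\gamma}_{p,1}$ with $p\ge\frac2{1-\gamma}$. This condition does not depend on $d$ and includes supercritical drifts.

The definition of energy solutions does not mention the divergence of $b$, so one may ask whether their uniqueness depends on it. The answer changes at $\gamma=\frac23$.

We now state the results. A condition such as $b\in L^p_\loc B^{-\gamma}_{p,1}$ means that $\zeta b\in L^p_TB^{-\gamma}_{p,1}$ for all $T>0$ and $\zeta\in C_c^\infty(M)$. On $\T^d$ we approximate \eqref{SDE} by
\begin{equation}\label{approx}
\dd X^n_t=(K_n*b)(t,X^n_t)\dd t+\sqrt2\,\dd B_t,\qquad X_0^n\sim\mu,
\end{equation}
where $K_n=2^{nd}K(2^n\cdot)$ and $K$ is the positive spatial mollifier of Lemma~\ref{lem:kernel}.

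\begin{theorem}\label{thm:main}
Let $\mu\ll\Leb$ be a probability measure on $M$. Let $b=b_1+b_2$, where $b_2\in L^2_\loc L^2$ and one of the following conditions holds:
\begin{enumerate}[i.]
\item $b_1\in L^p_\loc B^{-\gamma}_{p,1}$ with $\gamma\in[0,\frac23]$ and $p\in[\frac2{1-\gamma},\infty]$;
\item $b_1=b(A)$ with $A\in L^\infty_\loc L^\infty$ antisymmetric.
\end{enumerate}
Then any two energy solutions to \eqref{SDE} with initial law $\mu$ have the same law. Every energy solution is a Markov process, and for $M=\T^d$ it is the limit in law of the solutions to \eqref{approx}.
\end{theorem}

In case~i.\ there is no condition on the divergence of $b_1$ or $b_2$. Neither restriction on $(p,\gamma)$ can be relaxed.

\begin{theorem}\label{thm:counter}
Let $p\in[2,\infty]$ and $\gamma\in[0,1]$, and suppose that $\gamma>\frac23$ or $p<\frac2{1-\gamma}$. Then there are a time-independent $b\in B^{-\gamma}_{p,1}(\T^d)$ and a probability measure $\mu$ with bounded density for which \eqref{SDE} has two energy solutions with different laws.
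\end{theorem}

So for $\gamma>\frac23$ the energy estimate is no longer a selection principle, even for subcritical drifts. This can be repaired. We say that $X$ satisfies the \emph{quadratic energy estimate} if for all $T>0$
\begin{equation}\label{Q}
\lim_{\lambda\to\infty}\ \sup_{G\in C_c^\infty([0,T]\times M;\R^d)}\P\Big(\int_0^T(\nabla\cdot G-|G|^2)(s,X_s)\dd s>\lambda\Big)=0 .
\end{equation}
Here $\nabla\cdot G$ is controlled by the size of $G$ along the path, instead of its norm in $L^2_TL^2$.

\begin{theorem}\label{thm:quadratic}
Let $b=b_1+b_2$ with $b_2\in L^2_\loc L^2$. Assume that $b_1\in L^p_\loc B^{-\gamma}_{p,1}$ with $\gamma\in[0,1]$ and $p\ge\frac2{1-\gamma}$, or that $b_1=b(A)$ for an arbitrary matrix field $A\in L^\infty_\loc L^\infty$. Then the conclusions of Theorem~\ref{thm:main} hold in the class of energy solutions that satisfy \eqref{Q}.
\end{theorem}

Existence on the torus can be read off from the Fokker--Planck equation
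\begin{equation}\label{FP0}
\partial_t\rho=\Delta\rho-\nabla\cdot(b\rho).
\end{equation}
By a \emph{parabolic solution} we mean a weakly continuous family of probability densities $\rho\in L^\infty_\loc L^\infty\cap L^2_\loc H^1$ which solves \eqref{FP0} in the sense of distributions. The product is defined by $\langle b\rho,f\rangle=\langle b,\rho f\rangle$.

\begin{theorem}\label{thm:existence}
Let $b\in L^2_\loc H^{-1}(\T^d)$ and let $\rho$ be a parabolic solution to \eqref{FP0}. Then there is an energy solution with marginals $\rho_t$, and there is an energy solution for every initial law $\mu\ll\rho_0\,\dd x$. If $\sqrt\rho\in L^2_\loc H^1$, these solutions satisfy \eqref{Q}.
\end{theorem}

\begin{corollary}\label{cor}
Let $M=\T^d$ and let $b$ be as in Theorem~\ref{thm:main}. If \eqref{FP0} has a parabolic solution with $\rho_0>0$ a.e., then energy solutions are weakly well-posed for every $\mu\ll\Leb$. This holds in particular if $\nabla\cdot b(t)\ge-g(t)$ for some $g\in L^1_\loc(\R_+)$.
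\end{corollary}

The proof in \cite{GP24} rests on an $L^2_TH^1$ bound for the backward equation, which is not available for general $b$. We work with the forward equation instead. After a small change of measure, an energy solution has a bounded density $\rho\in L^2_TH^1$, which solves \eqref{FP0} up to an additional drift of small energy. We compare $K_n*\rho$ with \eqref{approx} in relative entropy. This proves uniqueness provided that
\begin{equation}\label{C}
\lim_{n\to\infty}\int_0^T\!\!\int_{\T^d}\frac{|R_n(b)|^2}{K_n*\rho}=0,\qquad R_n(b):=K_n*(b\rho)-(K_n*b)(K_n*\rho).
\end{equation}
The divergence of $b$ does not enter this comparison, and the difficulty in \eqref{C} is that $\rho$ may vanish. On the line $p=\frac2{1-\gamma}$, one obtains \eqref{C} if $\sqrt\rho$ has $\gamma$ derivatives in $L^{2/\gamma}$. The bound $\rho\in H^1$ gives half a derivative in $L^4$. Our main estimate, Proposition~\ref{prop:key}, uses the equation and the sign of $\rho$ to improve this to $\frac23$ of a derivative in $L^3$.

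For $\gamma>\frac23$ the process can reach the zero set of $\rho$. We construct two interlaced domains with a common fractal boundary on which $\rho$ vanishes. One solution stays in the first domain, and another one crosses the boundary. The strong repulsion needed to make $\rho$ vanish is produced by a resonance between two fast oscillations, so it does not show in the Besov norm of $b$.

\begin{remark}\leavevmode
\begin{enumerate}[i.]
\item Case ii.\ of Theorem~\ref{thm:main} contains the uniqueness statement of \cite[Theorem~1]{GP24}. The critical perturbation allowed there is replaced by an arbitrary one in $L^2_\loc L^2$.
\item Taking $\rho\equiv1$ in Theorem~\ref{thm:existence} gives energy solutions satisfying \eqref{Q} for every divergence-free $b\in L^2_\loc H^{-1}(\T^d)$. On the torus this removes the condition $A\in L^q_\loc L^p$, $p(\frac12-\frac1q)>1$, of \cite{GP24}.
\item Existence does not hold for all drifts in Theorem~\ref{thm:main}. For $b(x)=-\lambda x/|x|^2$ on $\R^d$ with $\lambda>d\ge3$, an energy solution would make $|X_t|^2+2(\lambda-d)t$ a nonnegative local martingale that tends to infinity.
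\item The drifts in Theorem~\ref{thm:counter} are not divergence-free, and we make no claim about sharpness within the divergence-free class. See \cite{MS24} for non-uniqueness in \eqref{FP0} with divergence-free drifts below $L^2_TL^2$.
\end{enumerate}
\end{remark}

\begin{example}[Particle in a rough sound wave]
Let $0<\gamma'<\gamma\le\frac23$ and $p\ge\frac2{1-\gamma}$. With $c_j(t,x)=\cos(2\pi(2^jx_1-8^jt))$ put
\[
\rho=1+\sum_{j\ge1}2^{(\gamma'-2)j}c_j,\qquad J=\sum_{j\ge1}2^{\gamma'j}c_j\,\mathbf e_1 .
\]
Then $\partial_t\rho+\nabla\cdot J=0$, and $\rho$ is bounded away from zero and uniformly Lipschitz in space. For any divergence-free $\beta\in L^p_\loc B^{-\gamma}_{p,1}(\T^d)$, the drift $b=(\beta+J+\nabla\rho)/\rho$ lies in the same space, and $\rho$ solves \eqref{FP0}. By Corollary~\ref{cor}, energy solutions are well-posed for every $\mu\ll\Leb$. Already for $\beta=0$ the gradient part of $b(t)$ is not in $L^2$ at any time, so $b$ is not a Girsanov perturbation of a divergence-free drift.
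\end{example}

\paragraph{Relation with earlier work.}
Hao and Zhang \cite{HZ23} prove convergence of approximations for supercritical divergence-free drifts. In the subcritical case they allow all $\gamma<1$, provided that $\nabla\cdot b$ is as regular as $b$. Gr\"afner \cite{Gra24} extends \cite{GP24} to divergence-free drifts with time-dependent singular sets. Kinzebulatov and Vafadar \cite{KV25} treat critical drifts that are sums of a form-bounded function and a divergence-free field in $\mathrm{BMO}^{-1}$. We know of no earlier uniqueness theorem for supercritical Besov classes of negative regularity without a condition on the divergence.

Several of our tools are classical. The forward-backward martingale argument is that of \cite{GJ13,GP24}, and the mollification in Theorem~\ref{thm:existence} follows the superposition principle of \cite{Fig08}. Commutators like $R_n$ go back to \cite{DL89,CET94}, and entropy bounds between Fokker--Planck solutions are developed in \cite{BRS16}. The change of measure is the minimax argument known from the characterization of semimartingales \cite[Chapter VIII]{DM82}. Producing a prescribed field from resonant oscillations is the basic step of convex integration, see e.g.\ \cite{MSz18}. The example for $p<\frac2{1-\gamma}$ adapts Zhikov's examples of non-density of smooth functions \cite{Zhi98}, in the fractal form of \cite{BDS20}.

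\paragraph{Plan of the paper.}
Section~\ref{sec:ex} contains the proof of Theorem~\ref{thm:existence}. Theorems~\ref{thm:main} and~\ref{thm:quadratic} and Corollary~\ref{cor} are proved in Section~\ref{sec:un}, and Theorem~\ref{thm:counter} in Section~\ref{sec:non}. Three elementary lemmas are collected in the appendix.

\paragraph{Notation.}
Functions on $\T^d$ are viewed as periodic functions and are convolved with kernels on $\R^d$. We abbreviate $\rho^n=K_n*\rho$, $b^n=K_n*b$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The wave $e^{i\xi\cdot x}$ has frequency $\xi$. The Littlewood--Paley block $\Delta_j$ localizes to $2^{j-1}\le|\xi|\le2^{j+1}$ for $j\ge0$ and to $|\xi|\le1$ for $j=-1$. We put $S_j=\sum_{i\le j}\Delta_i$, $\tilde\Delta_j=\sum_{|i-j|\le1}\Delta_i$ and $\|u\|_{B^s_{p,1}}=\sum_j2^{js}\|\Delta_ju\|_{L^p}$. For measures, $\|\cdot\|$ is the total variation norm, which is the $L^1$ norm on densities. We write $\lesssim$ and $\simeq$ for bounds up to constants.

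\section{Construction of energy solutions}\label{sec:ex}

We use the solution concept of \cite{GP24}, with the quadratic variation normalized to match the noise $\sqrt2B$. Test functions are elements of $C_c^\infty([0,T]\times M)$.

\begin{definition}[Energy solution]\label{def:energy}
Let $b\in L^2_\loc H^{-1}$. A continuous $M$-valued process $X$ is an energy solution to \eqref{SDE} if the following holds for all $T>0$.
\begin{enumerate}[i.]
\item (Incompressibility and energy estimate.) For every $\eps>0$ there is $C$ such that $\P(X_t\in E)\le\eps+C\Leb(E)$ for all $t\le T$ and Borel sets $E$, and such that for all test functions $f$ and $\delta>0$
\[
\P\Big(\sup_{t\le T}\Big|\int_0^tf(s,X_s)\dd s\Big|>\delta\Big)\le\eps+\frac C\delta\min\big\{\|f\|_{L^1_TL^1},\|f\|_{L^2_TH^{-1}}\big\}.
\]
Hence $f\mapsto\int_0^\cdot f(s,X_s)\dd s$ extends to a linear map $I$ on $L^2_TH^{-1}$, continuous for uniform convergence in probability.
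\item For every test function $f$, the process
\[
M^f_t=f(t,X_t)-f(0,X_0)-I\big((\partial_s+\Delta+b\cdot\nabla)f\big)_t
\]
is a local martingale in the filtration of $X$, with $\langle M^f\rangle_t=2\int_0^t|\nabla f|^2(s,X_s)\dd s$.
\end{enumerate}
\end{definition}

Since its bracket is bounded, $M^f$ is a square integrable martingale. For the uniqueness proof we need to allow an extra drift in \eqref{FP0}.

\begin{definition}\label{def:pair}
Let $b\in L^2_TH^{-1}(\T^d)$. A \emph{Fokker--Planck pair} $(\rho,h)$ for $b$ consists of a weakly continuous family of probability densities $\rho\in L^\infty_TL^\infty\cap L^2_TH^1$ and a vector field $h$ such that
\begin{equation}\label{FP}
\partial_t\rho=\Delta\rho-\nabla\cdot(b\rho+h\rho),\qquad \mathcal H:=\int_0^T\!\!\int\rho|h|^2<\infty .
\end{equation}
\end{definition}

In the next two lemmas we fix such a pair.

\begin{lemma}[Commutator]\label{lem:comm}
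We have $R_n(b)\to0$ in $L^1_TL^1$. Moreover, \eqref{C} holds with $b$ replaced by any $c\in L^2_TL^2$. If $\sqrt\rho\in L^2_TH^1$, it also holds with $b$ replaced by $b(A)$, for any matrix field $A\in L^\infty_TL^\infty$.
\end{lemma}

\begin{proof}
Let $A\in L^2_TL^2$. We have $R_n(b(A))(x)=\langle b(A-A(x)),K_n(x-\cdot)(\rho-\rho^n(x))\rangle$. Integrating by parts and using $|\nabla K_n|\le2^nK_n$, we obtain
\begin{equation}\label{commA}
|R_n(b(A))|\lesssim\iint K(y)K(z)\,|A_y-A|\,\big(2^n|\rho_y-\rho_z|+|\nabla\rho_y|\big)\dd y\,\dd z,
\end{equation}
where in this proof $u_y=u(\cdot-2^{-n}y)$. The $L^1_TL^1$ norm of the right hand side is at most
\[
\|\nabla\rho\|_{L^2_TL^2}\iint K(y)K(z)(1+|y-z|)\|A_y-A\|_{L^2_TL^2}\dd y\,\dd z\longrightarrow0 .
\]
Every $b\in L^2_TH^{-1}$ is of the form $b(A)$ up to its spatial mean, which does not contribute to $R_n$. This proves the first claim.

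For $c\in L^2_TL^2$, the Cauchy--Schwarz inequality gives $|R_n(c)|^2\le\rho^n\int K(y)|c_y-K_n*c|^2\rho_y\,\dd y$. So the integral in \eqref{C} is at most $\|\rho\|_\infty(\|c\|^2_{L^2_TL^2}-\|K_n*c\|^2_{L^2_TL^2})$, which tends to $0$.

Finally let $A$ be bounded and $s=\sqrt\rho\in L^2_TH^1$. We insert $\rho_y-\rho_z=(s_y+s_z)(s_y-s_z)$ and $\nabla\rho=2s\nabla s$ in \eqref{commA} and apply Cauchy--Schwarz:
\[
\frac{|R_n(b(A))|^2}{\rho^n}\lesssim\iint K(y)K(z)\,|A_y-A|^2\big(4^n|s_y-s_z|^2+|\nabla s_y|^2\big)\dd y\,\dd z .
\]
For fixed $y,z$, the last factor converges in $L^1_TL^1$ and has norm $\lesssim1+|y-z|^2$. The factor $|A_y-A|^2$ is bounded and tends to $0$ in measure. As $K$ has a second moment, dominated convergence applies.
\end{proof}

The function $\rho^n$ is smooth in space and bounded away from zero, and it solves
\[
\partial_t\rho^n=\Delta\rho^n-\nabla\cdot\big((b^n+h_n)\rho^n\big),\qquad h_n:=\frac{R_n(b)+K_n*(h\rho)}{\rho^n}.
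\]
The drift $b^n+h_n$ belongs to $L^1_TC^k$ for all $k$. Therefore the solution to
\begin{equation}\label{Y}
\dd Y^n_t=(b^n+h_n)(t,Y^n_t)\dd t+\sqrt2\,\dd B_t,\qquad Y^n_0\sim\rho^n_0,
\end{equation}
has marginals $\rho^n_t$. Note also that, by Cauchy--Schwarz,
\begin{equation}\label{jensen}
\int_0^T\!\!\int\frac{|K_n*(h\rho)|^2}{\rho^n}\le\mathcal H .
\end{equation}

\begin{lemma}[It\^o trick]\label{lem:ito}
Uniformly in $n$ and in the test function $f$,
\begin{equation}\label{ito}
\E\sup_{t\le T}\Big|\int_0^tf(s,Y^n_s)\dd s\Big|\lesssim\|f\|_{L^2_TH^{-1}} .
\end{equation}
The sequence $(Y^n)$ is tight in $C([0,T];\T^d)$. If $\sqrt\rho\in L^2_TH^1$, then $Y^n$ satisfies \eqref{Q} uniformly in $n$.
\end{lemma}

\begin{proof}
Fix $n$ and write $Y=Y^n$, $\beta=b^n+h_n$. For the two estimates we may assume that $\beta$ is smooth in time, since approximating $\beta$ in $L^1_TC^k$ for large $k$ makes the paths converge uniformly and the densities converge in $C_TC^1$. Then $Y_{T-\cdot}$ is a diffusion with drift $(-\beta+2\nabla\log\rho^n)(T-\cdot)$, see \cite{HP86}. For a smooth vector field $G$, the Stratonovich integral $\int G\circ\dd Y$ changes sign under time reversal. Writing it in It\^o form in both directions and adding, we find
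\begin{equation}\label{fb}
2\int_0^t\nabla\cdot G(s,Y_s)\dd s=-m_t-(\hat m_T-\hat m_{T-t})-2\int_0^t(G\cdot\nabla\log\rho^n)(s,Y_s)\dd s .
\end{equation}
Here $m$ and $\hat m$ are a forward and a backward martingale with $\langle m\rangle_T=\langle\hat m\rangle_T=2\int_0^T|G|^2(s,Y_s)\dd s$. By Doob's inequality,
\[
\E\sup_{t\le T}\Big|\int_0^t\nabla\cdot G(s,Y_s)\dd s\Big|\lesssim\big(\|\rho^n\|_\infty^{1/2}+\|\nabla\rho^n\|_{L^2_TL^2}\big)\|G\|_{L^2_TL^2}.
\]
Taking $G=\nabla\Delta^{-1}f$ and bounding the spatial mean of $f$ directly gives \eqref{ito}.

From \eqref{fb} we also get
\[
\int_0^T(\nabla\cdot G-|G|^2)(s,Y_s)\dd s\le\Big(-\frac{m_T}2-\frac{\langle m\rangle_T}8\Big)+\Big(-\frac{\hat m_T}2-\frac{\langle\hat m\rangle_T}8\Big)+\frac12\int_0^T|\nabla\log\rho^n|^2(s,Y_s)\dd s.
\]
Each bracket is the logarithm of an exponential martingale, so it exceeds $\lambda$ with probability at most $e^{-\lambda}$. The last term has expectation $2\|\nabla\sqrt{\rho^n}\|^2_{L^2_TL^2}\le2\|\nabla\sqrt\rho\|^2_{L^2_TL^2}$. This proves the statement on \eqref{Q}.

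For tightness we lift \eqref{Y} to $\R^d$ and consider the three parts of the drift. The contribution of $R_n(b)/\rho^n$ has expected total variation $\|R_n(b)\|_{L^1_TL^1}\to0$. The contribution of $K_n*(h\rho)/\rho^n$ is bounded in $L^2(\Omega;C^{1/2})$ by \eqref{jensen}. For smooth $g$, the process $\int_0^\cdot g(s,Y^n_s)\dd s$ is Lipschitz uniformly in $n$, and by \eqref{ito} its expected uniform distance to $\int_0^\cdot b^n(s,Y^n_s)\dd s$ is $\lesssim\|b-g\|_{L^2_TH^{-1}}+o(1)$. This can be made arbitrarily small, and tightness follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
We apply the above with $h=0$ and all $T$. Let $X$ be a limit point of $(Y^n)$. It has the bounded marginals $\rho_t$ and inherits \eqref{ito}, so it satisfies Definition~\ref{def:energy}.i. For a test function $f$ let
\[
M^{f,n}_t=f(t,Y^n_t)-f(0,Y^n_0)-\int_0^t\big(\partial_s+\Delta+(b^n+h_n)\cdot\nabla\big)f(s,Y^n_s)\dd s .
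\]
This is a martingale with bracket $2\int_0^\cdot|\nabla f|^2(s,Y^n_s)\dd s$, so all its moments are bounded in $n$. If we replace $(b^n+h_n)\cdot\nabla f$ by a smooth function $g$, we obtain a fixed continuous functional of $Y^n$. By Lemma~\ref{lem:comm} and \eqref{ito}, the expected uniform error is $\lesssim\|b\cdot\nabla f-g\|_{L^2_TH^{-1}}+o(1)$. The same approximation applies to $M^f$. Hence $(Y^n,M^{f,n})\to(X,M^f)$ in law along the subsequence. It follows that $M^f$ and $(M^f)^2-2\int_0^\cdot|\nabla f|^2(s,X_s)\dd s$ are martingales. If $\sqrt\rho\in L^2_\loc H^1$, then \eqref{Q} passes to the limit by the Portmanteau theorem.

If $\mu=\psi\rho_0\,\dd x$, we multiply $\P$ by $\psi(X_0)$. This preserves the local martingales, their brackets, and all estimates in probability.
\end{proof}

\section{Uniqueness of energy solutions}\label{sec:un}

\subsection{From energy solutions to Fokker--Planck pairs}

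\begin{lemma}\label{lem:loc}
Let $X$ be an energy solution, $T>0$ and $\eps\in(0,\frac12)$. Then there is a pair $(\rho,h)$ on $[0,T]\times M$ with the properties in Definition~\ref{def:pair} such that
\[
\mathcal H\le8\eps,\qquad\sup_{t\le T}\|\rho_t-\law(X_t)\|\le2\eps .
\]
If $M=\R^d$, then for every sufficiently large $L$ we can take $\rho$ supported in $\{|x|\le L\}$. If $X$ satisfies \eqref{Q}, we can in addition achieve $\sqrt\rho\in L^2_TH^1$.
\end{lemma}

\begin{proof}
Let $\Omega_0=\Omega$ on the torus. On $\R^d$ let $\Omega_0=\{\sup_{t\le T}|X_t|\le L\}$, with $L$ so large that $\P(\Omega_0)\ge1-\eps/2$. Let $V$ be the space of all $g\in L^2_TH^{-1}$ with $I(g)_T\in L^1(\P)$. It contains the test functions $f$, and it contains $b\cdot\nabla f$ because $M^f_T$ is integrable. Consider the integrable random variables
\[
\xi(g,f,G)=I(g)_T+\int_0^T\big(f+\nabla\cdot G-|G|^2\big)(s,X_s)\dd s .
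\]
Here $g\in V$ with $\|g\|_{L^2_TH^{-1}}\le1$, and $f$ is a test function with $\|f\|_{L^1_TL^1}\le1$. If \eqref{Q} holds, $G$ ranges over all test vector fields, and otherwise $G=0$. By our assumptions there is $C>0$ such that $\P(\xi>C)\le\eps/2$ for all these $\xi$.

The set $\mathcal C=\{\Phi\in L^\infty(\P):0\le\Phi\le\1_{\Omega_0},\ \E\Phi\ge1-\eps\}$ is convex and weak-$*$ compact. The expression $\E[\Phi\xi]$ is affine and continuous in $\Phi$, and concave in $(g,f,G)$. By the minimax theorem \cite{Fan53},
\[
\min_{\Phi\in\mathcal C}\sup_{g,f,G}\E[\Phi\xi]=\sup_{g,f,G}\min_{\Phi\in\mathcal C}\E[\Phi\xi]\le C,
\]
where for the inequality we took $\Phi=\1_{\Omega_0\cap\{\xi\le C\}}$.

Fix a minimizer $\Phi$ and define the weakly continuous measures $\eta_t=\E[\Phi;X_t\in\cdot\,]$. Varying $f$ alone shows that $\eta$ has a density bounded by $C$. Varying $g$ alone shows that $\eta\in L^2_TH^1$ and that $g\mapsto\E[\Phi I(g)_T]$ is continuous on $V$. By density of test functions,
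\begin{equation}\label{pairing}
\E[\Phi I(g)_T]=\int_0^T\langle g_t,\eta_t\rangle\dd t,\qquad g\in V .
\end{equation}
Under \eqref{Q} we also have $\iint(-G\cdot\nabla\eta-\eta|G|^2)\le C$, first for test fields and then for all $G\in L^2_TL^2$. Choosing $G=-\nabla\eta/(2\eta+2\delta)$ and letting $\delta\to0$ gives $\sqrt\eta\in L^2_TH^1$.

Since $0\le\Phi\le1$, we have $\Phi u\le\Phi\log\Phi-\Phi+e^u\le e^u-\Phi$ for all $u\in\R$. With $u=M^f_T-\frac12\langle M^f\rangle_T$ this gives
\[
\E[\Phi M^f_T]\le\int_0^T\!\!\int\eta|\nabla f|^2+\eps .
\]
Replacing $f$ by $\lambda f$ and optimizing over $\lambda\in\R$, we get $\E[\Phi M^f_T]^2\le4\eps\iint\eta|\nabla f|^2$. By the Riesz representation theorem there is $h$ with $\iint\eta|h|^2\le4\eps$ and $\E[\Phi M^f_T]=\iint\eta\,h\cdot\nabla f$ for all $f$. Together with \eqref{pairing} and the definition of $M^f$, this is the equation in \eqref{FP} for $\eta$. Now take $\rho=\eta/\E\Phi$.
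\end{proof}

\subsection{Regularity of the square root of the density}

Throughout this subsection $(\rho,h)$ is a Fokker--Planck pair on $\T^d$ for a drift $a$ with
\begin{equation}\label{a}
a\in L^6_TB^{-2/3}_{6,1},\qquad\|a\|_{L^\infty_TB^{-1}_{\infty,1}}\le\frac1{800}.
\end{equation}
Lemma~\ref{lem:split} will reduce case i.\ of Theorem~\ref{thm:main} to this situation. We write $\Lambda(t)=\|a(t)\|_{B^{-2/3}_{6,1}}$. Implicit constants may depend on $\|\rho\|_\infty$.

\begin{proposition}\label{prop:key}
The function
\[
N(t)=\sup_{j\ge0}2^{2j/3}\Big\|\frac{\Delta_j\rho_t}{\sqrt{K_j*\rho_t}}\Big\|_{L^3}
\]
belongs to $L^3(0,T)$.
\end{proposition}

\begin{proof}
For $t<0$ we set $\rho_t=e^{|t|\Delta}\rho_0$, $a=0$ and $h=2\nabla\log\rho$. Then \eqref{FP} holds on $J=(-\infty,T]$. Since $\rho_0$ is bounded, the energy and entropy identities for the heat equation show that $\nabla\rho$ and $\sqrt\rho\,h$ lie in $L^2(J\times\T^d)$.

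Fix $\delta\in(0,1)$ and put, for $j\ge0$,
\[
\sigma_j=K_j*\rho+\delta,\qquad e_j=\frac{|\Delta_j\rho|}{\sqrt{\sigma_j}},\qquad N_\delta(t)=\sup_{j\ge0}2^{2j/3}\|e_j(t)\|_{L^3}.
\]
Since $\rho\ge0$ and the kernel of $\Delta_j$ is dominated by a multiple of $K_j$,
\begin{equation}\label{trivial}
|\Delta_j\rho|\lesssim\sigma_j,\qquad e_j\lesssim1 .
\end{equation}
Hence $N_\delta^3\lesssim\sup_j4^j\|e_j\|^2_{L^2}\lesssim\delta^{-1}\|\nabla\rho\|_{L^2}^2$, so $N_\delta\in L^3(J)$. We will bound its norm independently of $\delta$. The claim then follows by monotone convergence.

\emph{Step 1: the flux at scale $2^{-j}$.} Let $\phi$ be a kernel with frequencies in $\{|\xi|\le2^{j+1}\}$ and $|\phi|\le K_j$. Comparing supports in Fourier space gives
\[
\phi*(a\rho)=\phi*(\rho\,S_{j+3}a)+\sum_{i\ge j+4}\ \sum_{|k-i|\le2}\phi*(\Delta_ia\,\Delta_k\rho).
\]
We write $|\Delta_k\rho|=e_k\sqrt{\sigma_k}$, apply Cauchy--Schwarz, and use $K_j*\sigma_k\lesssim\sigma_j$ from Lemma~\ref{lem:kernel}. This yields
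\begin{equation}\label{res}
|\phi*(a\rho-\rho\,S_{j+3}a)|\lesssim\sqrt{\sigma_j}\,z_j,\qquad z_j:=\sum_{i\ge j+4}\ \sum_{|k-i|\le2}\big(K_j*(|\Delta_ia|^2e_k^2)\big)^{1/2}.
\end{equation}
By H\"older's inequality,
\begin{equation}\label{z}
\|z_j\|_{L^2}\lesssim N_\delta\sum_{i\ge j+4}2^{-2i/3}\|\Delta_ia\|_{L^6}.
\end{equation}
For the total flux $F=a\rho+h\rho$ and $y_j=z_j+(K_j*(\rho|h|^2))^{1/2}$ we obtain
\begin{equation}\label{flux}
|\phi*F-\phi*(\rho\,S_{j+3}a)|\lesssim\sqrt{\sigma_j}\,y_j,\qquad\|y_j\|_{L^2}\lesssim\Gamma:=\Lambda N_\delta+\|\sqrt\rho\,h\|_{L^2}.
\end{equation}

We also put $a_j^*=K_j*|S_{j+3}a|$, so that $\|a_j^*\|_{L^6}\lesssim2^{2j/3}\Lambda$. As $S_{j+3}a$ has frequencies $\lesssim2^j$, we have $|S_{j+3}a|\lesssim a_j^*$. Since $K(z-y)\lesssim\langle y\rangle^{d+5/2}K(z)$, it follows that
\begin{equation}\label{peetre}
|S_{j+3}a(x-y)|\lesssim\langle2^jy\rangle^{d+5/2}a_j^*(x).
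\end{equation}
Finally we introduce the time averages
\[
v_j(t)=2^j\int_{-\infty}^te^{-4^j(t-r)/100}a_j^*(r)\dd r,\qquad w_j(t)=2^j\int_{-\infty}^te^{-4^j(t-r)/100}y_j(r)\dd r .
\]
With the Hardy--Littlewood maximal operator $\mathcal M$ in time, Minkowski's inequality gives
\begin{equation}\label{vw}
\|v_j(t)\|_{L^6}\lesssim2^{-j/3}\mathcal M\Lambda(t),\qquad\|w_j(t)\|_{L^2}\lesssim2^{-j}\mathcal M\Gamma(t).
\end{equation}

\emph{Step 2: comparing the past with the present.} We have $\partial_t\sigma_j=(\Delta K_j)*\rho-\nabla K_j*F$. Recall that $|\Delta K_j|\le4^jK_j/100$ and $|\nabla K_j|\le2^jK_j$, and that $\|S_{j+3}a\|_{L^\infty}\le2^j/100$ by \eqref{a}. So \eqref{flux} implies
\[
|\partial_t\sqrt{\sigma_j}|\le\frac{4^j}{100}\sqrt{\sigma_j}+C2^jy_j .
\]
Gronwall's lemma, applied backward in time for fixed $x$, gives
\begin{equation}\label{past}
\sqrt{\sigma_j(r,x)}\lesssim e^{4^j(t-r)/100}\Big(\sqrt{\sigma_j(t,x)}+w_j(t,x)\Big),\qquad r\le t .
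\end{equation}

\emph{Step 3: a pointwise bound.} We claim that
\begin{equation}\label{pointwise}
|\Delta_j\rho|\lesssim v_j\sigma_j+w_j\sqrt{\sigma_j}.
\end{equation}
Where $w_j\ge\sqrt{\sigma_j}$, this follows from \eqref{trivial}. So let $(t,x)$ be a point with $w_j<\sqrt{\sigma_j}$. Since $\rho$ is bounded and $j\ge0$, Duhamel's formula reads
\[
\Delta_j\rho_t=-\int_{-\infty}^te^{(t-r)\Delta}\Delta_j\nabla\cdot F_r\,\dd r .
\]
On the support of $\Delta_j$ we have $|\xi|^2\ge4^j/4$. Hence the kernel of $e^{\tau\Delta}\Delta_j\nabla$ is bounded by
\[
C\,2^je^{-4^j\tau/8}\,\langle2^jy\rangle^{-d-5/2}K_j(y).
\]
By \eqref{flux} and \eqref{peetre},
\[
|\Delta_j\rho(t,x)|\lesssim2^j\int_{-\infty}^te^{-4^j(t-r)/8}\big(a_j^*\sigma_j+y_j\sqrt{\sigma_j}\big)(r,x)\dd r .
\]
Inserting \eqref{past} and using $\frac18-\frac2{100}>\frac1{100}$ proves \eqref{pointwise}.

\emph{Step 4: conclusion.} Multiplying \eqref{pointwise} by $|\Delta_j\rho|/\sigma_j$ gives $e_j^2\lesssim v_j|\Delta_j\rho|+w_je_j$. So at each point either $e_j^2\lesssim v_j|\Delta_j\rho|$ or $e_j\lesssim w_j$. In the second case $e_j^3\lesssim w_j^2$ by \eqref{trivial}. With Young's inequality we obtain in both cases
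\[
e_j^3\lesssim(v_j|\Delta_j\rho|)^{3/2}+w_j^2\le v_j^6+|\Delta_j\rho|^2+w_j^2 .
\]
This is the step that determines the exponent $p=6$, and with it $\gamma=\frac23$. We multiply by $4^j$, integrate in space and use \eqref{vw}:
\[
N_\delta^3\lesssim(\mathcal M\Lambda)^6+\|\nabla\rho\|_{L^2}^2+(\mathcal M\Gamma)^2 .
\]
Integrating over $J$ and applying the maximal inequality and H\"older's inequality, we get
\[
\|N_\delta\|_{L^3}^3\lesssim\|\Lambda\|_{L^6}^6+\|\nabla\rho\|^2_{L^2(J\times\T^d)}+\|\sqrt\rho\,h\|^2_{L^2(J\times\T^d)}+\|\Lambda\|_{L^6}^2\|N_\delta\|_{L^3}^2 .
\]
The left hand side is finite, so it is bounded uniformly in $\delta$.
\end{proof}

From now on we use $\sigma_j$, $e_j$ and $z_j$ with $\delta=0$, and we define $\sigma_{-1},e_{-1}$ by the same formulas. The bounds \eqref{trivial}--\eqref{z} remain valid, with $N$ in place of $N_\delta$.

\begin{lemma}\label{lem:sqrt}
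For almost all $t$ and all $z\in\R^d$,
\[
\|\sqrt{\rho_t}(\cdot+z)-\sqrt{\rho_t}\|_{L^3}\lesssim|z|^{2/3}(1+N(t)).
\]
\end{lemma}

\begin{proof}
For $j\ge0$ we have
\[
D_j:=\sigma_{j+1}-\sigma_j=\sum_{i\le j+2}(K_{j+1}-K_j)*\tilde\Delta_i\Delta_i\rho .
\]
Using the three estimates of Lemma~\ref{lem:kernel} and Cauchy--Schwarz,
\begin{align*}
|D_j|+2^{-j}|\nabla D_j|&\lesssim\sum_{i\le j+2}4^{i-j}K_i*(e_i\sqrt{\sigma_i})\lesssim\sum_{i\le j+2}4^{i-j}\sqrt{\sigma_i}\,(K_i*e_i^2)^{1/2}\\
&\lesssim\sqrt{\sigma_j}\sum_{i\le j+2}2^{-3(j-i)/4}(K_i*e_i^2)^{1/2}.
\end{align*}
Since $\frac34>\frac23$, the last sum has $L^3$ norm $\lesssim2^{-2j/3}(1+N)$. Now put
\[
d_j=\sqrt{\sigma_{j+1}}-\sqrt{\sigma_j}=\frac{D_j}{\sqrt{\sigma_{j+1}}+\sqrt{\sigma_j}} .
\]
As $|\nabla\sqrt{\sigma_j}|\le2^j\sqrt{\sigma_j}$, we obtain $\|d_j\|_{L^3}+2^{-j}\|\nabla d_j\|_{L^3}\lesssim2^{-2j/3}(1+N)$. We have $\sqrt\rho=\sqrt{\sigma_0}+\sum_{j\ge0}d_j$, where $\sqrt{\sigma_0}$ is bounded and Lipschitz. The claim follows from $\sum_j2^{-2j/3}\min\{1,2^j|z|\}\lesssim|z|^{2/3}$.
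\end{proof}

\begin{lemma}\label{lem:Ca}
The limit \eqref{C} holds for the drift $a$.
\end{lemma}

\begin{proof}
Let $g=S_{n+3}a$. Since $K_n*a=K_n*g$, we have $R_n(a)=R_n(g)+K_n*(a\rho-g\rho)$. With $s=\sqrt\rho$ and $u_y=u(\cdot-2^{-n}y)$,
\[
R_n(g)=\frac12\iint K(y)K(z)(g_y-g_z)(s_y-s_z)(s_y+s_z)\dd y\,\dd z .
\]
By Cauchy--Schwarz, H\"older's inequality and Lemma~\ref{lem:sqrt},
\[
\int\frac{|R_n(g)|^2}{\rho^n}\le\iint K(y)K(z)\|g_y-g_z\|^2_{L^6}\|s_y-s_z\|_{L^3}^2\dd y\,\dd z\lesssim2^{-4n/3}\|g\|_{L^6}^2(1+N)^2 .
\]
The term $K_n*(a\rho-g\rho)$ is controlled by \eqref{res} and \eqref{z}. Altogether,
\[
\Big\|\frac{R_n(a)}{\sqrt{\rho^n}}\Big\|_{L^2}\lesssim(1+N)\sum_i\min\{1,2^{2(i-n)/3}\}\,2^{-2i/3}\|\Delta_ia\|_{L^6}.
\]
The right hand side tends to $0$ for almost every $t$. It is dominated by $(1+N)\Lambda$, which is in $L^2(0,T)$ by Proposition~\ref{prop:key}.
\end{proof}

\subsection{Uniqueness under the assumptions of Theorems \ref{thm:main} and \ref{thm:quadratic}}

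\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:quadratic}]
\emph{Step 1: the commutator.} Let $M=\T^d$ and let $(\rho,h)$ be a Fokker--Planck pair for $b$. In the setting of Theorem~\ref{thm:quadratic}, assume also that $\sqrt\rho\in L^2_TH^1$. We claim that \eqref{C} holds. Since $R_n$ is linear in the drift, Lemma~\ref{lem:comm} takes care of all summands in $L^2_TL^2$.

In case i.\ of Theorem~\ref{thm:main}, Lemma~\ref{lem:split} gives $b=a+c$ with $a$ as in \eqref{a} and $c\in L^2_TL^2$. As $\rho$ is bounded, $(\rho,h+c)$ is a Fokker--Planck pair for $a$, and Lemma~\ref{lem:Ca} applies.

In case ii., antisymmetry gives $\langle b(A)\rho,\nabla f\rangle=-\sum_{k,i}\int A_{ki}\partial_k\rho\,\partial_if$. Thus $\partial_t\rho\in L^2_TH^{-1}$ and we may test \eqref{FP} with $\log(\rho+\delta)$. The term with $A$ vanishes, and uniformly in $\delta\in(0,1)$
\[
\iint\frac{|\nabla\rho|^2}{\rho+\delta}\le C+\mathcal H^{1/2}\Big(\iint\frac{|\nabla\rho|^2}{\rho+\delta}\Big)^{1/2}.
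\]
So $\sqrt\rho\in L^2_TH^1$, and Lemma~\ref{lem:comm} applies.

In Theorem~\ref{thm:quadratic}, Lemma~\ref{lem:split} reduces the Besov case to $b_1=b(A)$ with bounded $A$, which is covered by Lemma~\ref{lem:comm}.

\emph{Step 2: stability.} Let $Y^n$ be as in \eqref{Y}. For large $n$ we have $h_n\in L^2_TL^\infty$, because its numerator lies in $L^2_TL^2$ and is a trigonometric polynomial of bounded degree. By Girsanov's theorem, the relative entropy of $\law(Y^n)$ with respect to the law of the solution to \eqref{approx} started from $\rho_0^n$ is $\frac14\iint\rho^n|h_n|^2$. By \eqref{C} and \eqref{jensen} this is at most $\frac14\mathcal H+o(1)$. Pinsker's inequality now gives, for any initial law $\mu$ in \eqref{approx} and for laws on $C([0,T];\T^d)$,
\begin{equation}\label{stab}
\limsup_{n\to\infty}\|\law(X^n)-\law(Y^n)\|\le\|\mu-\rho_0\|+\mathcal H^{1/2}.
\end{equation}
Moreover, $\law(Y^n_T)=\rho^n_T\to\rho_T$ in $L^1$. If $(\rho',h')$ is a second pair as in Step~1, we apply \eqref{stab} to both pairs with $\mu=\rho_0$ and find
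\begin{equation}\label{stab2}
\|\rho_T-\rho_T'\|\le\|\rho_0-\rho_0'\|+\mathcal H^{1/2}+(\mathcal H')^{1/2}.
\end{equation}

\emph{Step 3: one-dimensional distributions.} Let $X,X'$ be energy solutions with initial law $\mu$, satisfying \eqref{Q} in the case of Theorem~\ref{thm:quadratic}. Take the pairs given by Lemma~\ref{lem:loc}.

If $M=\R^d$, we use the same $L$ for both solutions. We multiply $b_2$ and $b_1$ (or $A$, if $b_1=b(A)$) by a smooth cutoff which equals $1$ on $\{|x|\le2L\}$ and vanishes outside $\{|x|\le3L\}$. This does not affect \eqref{FP}. After periodization we have two Fokker--Planck pairs on the torus of side $8L$, for one drift that satisfies our assumptions. By scaling, \eqref{stab2} holds on this torus as well.

In both cases \eqref{stab2} gives $\|\law(X_T)-\law(X_T')\|\le8\eps+2\sqrt{8\eps}$. Hence $\law(X_T)=\law(X'_T)$.

\emph{Step 4: Markov property and uniqueness.} We follow the argument of \cite[Theorem~4.4.2]{EK86}. Let $s\ge0$ and let $\Psi\ge0$ be a bounded function of $X|_{[0,s]}$ with $\E\Psi=1$. Under $\Psi\P$ the process $X_{s+\cdot}$ is an energy solution with drift $b(s+\cdot)$, and it satisfies \eqref{Q} if $X$ does. Put $\nu_t=\E[\Psi;X_t\in\cdot\,]$. By Step~3, $\nu_t$ is determined by $\nu_s$ for all $t\ge s$. Since $\Psi$ and $\E[\Psi|X_s]$ give the same $\nu_s$, the process $X$ is Markov. Taking for $\Psi$ normalized products $\prod_i\varphi_i(X_{t_i})$ shows by induction that $\mu$ determines all finite-dimensional distributions.

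\emph{Step 5: convergence on $\T^d$.} By Lemma~\ref{lem:loc}, the right hand side of \eqref{stab} can be made arbitrarily small. Each of the corresponding sequences $(Y^n)$ is tight by Lemma~\ref{lem:ito}. Therefore $(X^n)$ is tight, and $\law(X^n_T)\to\law(X_T)$ in total variation. Applied to the solutions from Step~4, the latter statement says that $\|\nu_sP^n_{s,t}-\nu_t\|\to0$, where $P^n_{s,t}$ are the transition kernels of \eqref{approx}. These kernels are contractions in total variation. By induction over the number of times, $\E\prod_i\varphi_i(X^n_{t_i})\to\E\prod_i\varphi_i(X_{t_i})$ for all bounded $\varphi_i\ge0$. Thus $X^n\to X$ in law.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first claim combines Theorems~\ref{thm:main} and~\ref{thm:existence}. Let $\nabla\cdot b\ge-g$, where we may take $g\ge0$. Let $\eta_n$ solve \eqref{FP0} with drift $b^n$ and initial value $1$. Then $0\le\eta_n(t)\le\exp\int_0^tg$ and
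\[
\partial_t\|\eta_n\|_{L^2}^2+2\|\nabla\eta_n\|^2_{L^2}\le g\|\eta_n\|_{L^2}^2 .
\]
A subsequence converges weakly in $L^2_\loc H^1$, while $b^n\to b$ strongly in $L^2_\loc H^{-1}$. The limit is a parabolic solution with initial value $1$.
\end{proof}

\section{Non-uniqueness of energy solutions}\label{sec:non}

We prove Theorem~\ref{thm:counter}. By Theorem~\ref{thm:existence} it suffices to find two different parabolic solutions to \eqref{FP0} with the same initial value. We do not normalize their mass. We may take $d=2$, since solutions remain solutions when they are extended constantly in further variables.

We use two standard facts. First, for every closed nonempty set $\Sigma\subset\R^2$ there is a \emph{regularized distance} $\mathsf d\simeq\operatorname{dist}(\cdot,\Sigma)$ which is smooth off $\Sigma$ and satisfies $|\nabla^m\mathsf d|\lesssim_m\mathsf d^{1-m}$ there, with constants independent of $\Sigma$ \cite[Chapter VI]{Ste70}. We fix $\zeta\in C_c^\infty((\frac12,2))$ with $\sum_{k\in\mathbb Z}\zeta(2^kt)^2=1$ for $t>0$ and put $\zeta_k=\zeta(2^k\mathsf d)$. Second, summing the bound $\|\Delta_j\nabla u\|_{L^p}\lesssim\min\{2^j\|u\|_{L^p},\|\nabla u\|_{L^p}\}$ gives
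\begin{equation}\label{interp}
\|\nabla u\|_{B^{-\gamma}_{p,1}}\lesssim\|u\|_{L^p}^\gamma\|\nabla u\|_{L^p}^{1-\gamma},\qquad\gamma\in(0,1).
\end{equation}

\subsection{Non-uniqueness for $\gamma>2/3$}

It is enough to treat $\gamma\in(\frac23,1)$ and $p=\infty$. We choose $\nu\in(2,3)$ so close to $3$ that
\begin{equation}\label{nu}
\alpha:=\frac{\nu+1}2<\gamma\nu .
\end{equation}
This is possible because $\gamma>\frac23$. Note that $1<\alpha<2$.

\begin{lemma}[Interlaced domains]\label{lem:geom}
There are disjoint open sets $D_1,D_2$ in an arbitrarily small ball of $\T^2$, and discs $U_i\subset D_i$, with the following property. If $D=D_1\cup D_2$ and $\ell(f)$ is the mean of $f$ on $U_1$ minus its mean on $U_2$, then
\begin{equation}\label{cap}
\ell(f)^2\lesssim\int\operatorname{dist}(x,D^c)^\alpha|\nabla f|^2\dd x,\qquad f\in H^1(\T^2).
\end{equation}
\end{lemma}

\begin{proof}
We work in $\R^2$ and rescale at the end. Since $\alpha<2$, there is $r$ with $2r^2<1<2r^\alpha$. Let $\theta=(1-2r^2)/3$. We construct $2^k$ \emph{cells} of generation $k$. Each cell $Q$ is a rectangle with sides $r^k$ and $r^{k+1}$. Along its two long sides lie open rectangles $C_1(Q)$ and $C_2(Q)$, called \emph{corridors} of color $1$ and $2$.

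The cell of generation $0$ is $[0,1]\times[0,r]$, with corridors $(0,1)\times(-1,0)$ and $(0,1)\times(r,r+1)$. Given a cell $Q$ of generation $k$, cut it perpendicularly to its long sides into five strips of widths
\[
r^k\theta,\quad r^{k+2},\quad r^k\theta,\quad r^{k+2},\quad r^k\theta .
\]
The second and fourth strips are the children of $Q$. The interiors of the other three are new corridors, of colors $1,2,1$. So each child again lies between corridors of different colors. A new corridor of color $i$ has one short side on the boundary of $C_i(Q)$. We call this side, without its endpoints, its \emph{door}. Let $D_i$ be the union of all corridors of color $i$ and their doors. These sets are open. They are disjoint, because the corridors are pairwise disjoint and the doors have measure zero.

For a cell $Q$ of generation $k$, let $U_i(Q)$ be the disc of radius $\theta r^k/4$ at the center of $C_i(Q)$. If $Q'$ is a child of $Q$, then $C_i(Q)$, $C_i(Q')$ and the door between them form a connected open subset of $D_i$. Up to similarity there are finitely many such configurations. In each we fix a relatively compact, connected, smooth subdomain containing both discs. This gives domains $W_i(Q')$ at distance $\gtrsim r^k$ from $D^c$, with bounded overlap within each generation.

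Let $f$ be smooth, and let $F_{i,k}$ be the average over all cells $Q$ of generation $k$ of the mean of $f$ on $U_i(Q)$. By Lemma~\ref{lem:chain}, $|F_{i,0}-F_{i,k}|^2$ is bounded by the right hand side of \eqref{cap}, uniformly in $k$. Also $|F_{1,k}-F_{2,k}|\lesssim r^k\|\nabla f\|_\infty\to0$. This proves \eqref{cap} for smooth $f$, with the discs of generation $0$. The general case follows by density.
\end{proof}

Let $\mathsf d$ be the regularized distance to $D^c$. We write $z^\perp=(-z_2,z_1)$ and $\nabla^\perp f=(\nabla f)^\perp$.

\begin{lemma}[The drift]\label{lem:drift}
If $D$ is small enough, there are $b\in B^{-\gamma}_{\infty,1}(\T^2)$ and Lipschitz functions $\rho,\psi$ vanishing outside $D$, with $\rho\simeq\mathsf d^\alpha$, such that
\begin{equation}\label{product}
b\,(f\rho)=f\,(\nabla\rho+\nabla^\perp\psi)\qquad\text{whenever }f\in L^\infty,\ f\rho\in H^1 .
\end{equation}
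\end{lemma}

\begin{proof}
Set $\lambda_k=2^{\nu k}$ and $\epsilon_k=2^{-(\nu-1)k/2}$, so that
\[
\epsilon_k^2\lambda_k=2^k,\qquad\epsilon_k\lambda_k=2^{\alpha k},\qquad2^k\epsilon_k^2=2^{-(\nu-2)k}.
\]
On $D$ let $v=\alpha\nabla\log\mathsf d$, and with the standard basis $\mathbf e_1,\mathbf e_2$ let
\[
\chi=\sum_k\sum_{l=1}^2\epsilon_k\zeta_k\cos(\lambda_kx_l),\qquad\varphi=-\sum_k\sum_{l=1}^22^{1-k}\epsilon_k\zeta_k\,(v\cdot\mathbf e_l^\perp)\sin(\lambda_kx_l).
\]
If $D$ is small, only large $k$ contribute, and $|\chi|\le\frac12$. Define
\[
\rho=\frac{\mathsf d^\alpha}{1+\chi},\qquad\psi=\mathsf d^\alpha\varphi .
\]
Where $\mathsf d\simeq2^{-k}$ we have $|\nabla\chi|+|\nabla\varphi|\lesssim\epsilon_k\lambda_k\simeq\mathsf d^{-\alpha}$. So $\rho$ and $\psi$, extended by zero, are Lipschitz. On $D$,
\begin{equation}\label{bformula}
\frac{\nabla\rho+\nabla^\perp\psi}\rho=-\nabla\log(1+\chi)+\nabla^\perp\varphi+\varphi v^\perp+\chi\varphi v^\perp+(v+\chi\nabla^\perp\varphi).
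\end{equation}
We claim that the right hand side is a locally finite sum $\sum_kb_k$ with $b_k=b(A_k)+r_k$, where $A_k,r_k$ are smooth, supported where $\mathsf d\simeq2^{-k}$, and satisfy
\begin{equation}\label{Ak}
\|A_k\|_\infty\lesssim\epsilon_k,\qquad\|\nabla A_k\|_\infty\lesssim\epsilon_k\lambda_k,\qquad\|r_k\|_\infty\lesssim2^k\epsilon_k^2 .
\end{equation}
For the first two terms, write $\log(1+\chi)=\sum_k\zeta_k^2\log(1+\chi)$ and $\varphi=\sum_k\zeta_k^2\varphi$. These summands give entries of $A_k$. The term $\chi\varphi v^\perp$ goes into the $r_k$. So do the terms of $\chi\nabla^\perp\varphi$ in which the derivative does not fall on a sine. Among the remaining terms of $\chi\nabla^\perp\varphi$, those with the same $(k,l)$ in both factors add up to
\[
-\sum_{k,l}\zeta_k^2\,(v\cdot\mathbf e_l^\perp)\,\mathbf e_l^\perp\,\big(1+\cos(2\lambda_kx_l)\big).
\]
The non-oscillating part of this sum is $-v$, which cancels $v$ in \eqref{bformula}.

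Since $\zeta_k\zeta_{k'}=0$ for $|k-k'|\ge2$, what is left (including $\varphi v^\perp$) consists of boundedly many terms $qe^{i\xi\cdot x}$ for each $k$, with $|\xi|\simeq\lambda_k$ and $\|\nabla^mq\|_\infty\lesssim_m\epsilon_k\lambda_k2^{mk}$. With $\mathcal L=-i|\xi|^{-2}\xi\cdot\nabla$ we have
\[
qe^{i\xi\cdot x}=\mathcal L\big((q-\mathcal Lq)e^{i\xi\cdot x}\big)+(\mathcal L^2q)e^{i\xi\cdot x}.
\]
The first summand is the divergence of a field that satisfies the bounds for $A_k$. The second is $O(\epsilon_k4^k/\lambda_k)=O(2^k\epsilon_k^3)$. This proves \eqref{Ak}.

By \eqref{interp} and \eqref{Ak},
\[
\|b_k\|_{B^{-\gamma}_{\infty,1}}\lesssim\epsilon_k\lambda_k^{1-\gamma}+2^k\epsilon_k^2=2^{-(\gamma\nu-\alpha)k}+2^{-(\nu-2)k}.
\]
By \eqref{nu} the series $b:=\sum_kb_k$ converges in $B^{-\gamma}_{\infty,1}\subset H^{-1}$. For $f$ as in \eqref{product} we thus have $b\,(f\rho)=\sum_kb_kf\rho$ as distributions. This series also converges boundedly, because $\rho\sum_k|b_k|\lesssim1$. Its sum is $f(\nabla\rho+\nabla^\perp\psi)$ on $D$. Off $D$ it vanishes, and so do $\nabla\rho$ and $\nabla\psi$ almost everywhere.
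\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter} for $\gamma>\frac23$]
The functions $\eta'=\1_{D_1}\rho$ and $\1_{D_1}\psi$ are Lipschitz, and \eqref{product} gives $b\eta'=\nabla\eta'+\nabla^\perp(\1_{D_1}\psi)$. So $\eta'$ is a stationary parabolic solution.

To construct a second solution, let $\delta\in(0,1)$ and let $f^\delta$ be the variational solution to
\[
(\rho+\delta)\partial_tf^\delta=\nabla\cdot\big((\rho+\delta)\nabla f^\delta\big)-\nabla^\perp\psi\cdot\nabla f^\delta,\qquad f^\delta_0=\1_{D_1}.
\]
This equation is uniformly parabolic, with a bounded divergence-free drift. Therefore $0\le f^\delta\le1$ and
\begin{equation}\label{diss}
\int_0^\infty\!\!\int(\rho+\delta)|\nabla f^\delta|^2\le\frac12\int(\rho+1).
\end{equation}
It follows that $\eta^\delta=(\rho+\delta)f^\delta$ is bounded in $L^2_\loc H^1$. It solves
\[
\partial_t\eta^\delta=\Delta\eta^\delta-\nabla\cdot\big(f^\delta(\nabla\rho+\nabla^\perp\psi)\big).
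\]
Let $f$ be a weak-$*$ limit point of $f^\delta$ as $\delta\to0$. By \eqref{product}, the weakly continuous version of $\eta=f\rho$ is a parabolic solution with $\eta_0=\eta'$.

By \eqref{cap}, \eqref{diss} and lower semicontinuity, $\int_0^\infty\ell(f_t)^2\dd t<\infty$. If $\eta$ were equal to $\eta'$, we would have $\ell(f_t)=1$ for almost all $t$. So the two solutions differ.
\end{proof}

\subsection{Non-uniqueness for $p<2/(1-\gamma)$}

\begin{proof}[Proof of Theorem~\ref{thm:counter} for $p<\frac2{1-\gamma}$]
We may assume $\gamma\le\frac23$, and $\gamma>0$ because $p\ge2$. Choose $s\in(0,1)$ with $(1-\gamma)p<2-s$, and put $r=2^{-1/s}$ and $\alpha=\frac34s$. Then $2r^\alpha>1$. Let $\mathcal C\subset[0,1]$ be the self-similar Cantor set whose $k$-th generation consists of $2^k$ intervals of length $r^k$. Let $\mathsf d$ be the regularized distance to $\Sigma=\mathcal C\times\{0\}$, so that
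\begin{equation}\label{mink}
\Leb(\mathsf d\le w)\lesssim w^{2-s},\qquad w\le1 .
\end{equation}
By scaling, we may work on the torus $[-5,5)^2$.

To an interval of generation $k$ with left endpoint $x$ we attach the two discs of radius $r^k/2$ centered at $(x,\pm r^k)$. We join each disc to that of its parent interval on the same side by their convex hull. On these hulls $\mathsf d\simeq r^k$ and $|x_2|/\mathsf d\ge c$ for some $c>0$.

Choose a smooth function $m:\R\to[\alpha,1]$ with $m=1$ on $[-\frac c2,\frac c2]$ and $m=\alpha$ outside $(-c,c)$. Choose a smooth $\Theta$ with $\Theta=0$ on $(-\infty,-\frac c2]$ and $\Theta=1$ on $[\frac c2,\infty)$. With a cutoff $\omega\in C_c^\infty((-5,5)^2)$ equal to $1$ on $[-3,3]^2$, set
\[
V=\omega\,m(x_2/\mathsf d)\log\mathsf d,\qquad\rho=e^V,\qquad b=\nabla V,\qquad u=\omega\,\Theta(x_2/\mathsf d).
\]
We have $|V|+\mathsf d|\nabla V|\lesssim1+|\log\mathsf d|$. By \eqref{interp} and \eqref{mink}, for $k\ge1$,
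\[
\|\nabla(\zeta_k^2V)\|_{B^{-\gamma}_{p,1}}\lesssim k\,2^{k(1-\gamma-(2-s)/p)} .
\]
This is summable, so $b\in B^{-\gamma}_{p,1}$. From \eqref{mink} we also get $b\in L^1$, and $\nabla\rho\in L^2$ because $2\alpha>s$.

On $L^2(\rho\,\dd x)$ consider the form $\mathcal E(f)=\int\rho|\nabla f|^2$ with two domains. The domain $\mathcal D_{\max}$ consists of all $f\in H^1_\loc(\Sigma^c)\cap L^2(\rho\,\dd x)$ with $\mathcal E(f)<\infty$, and $\mathcal D_{\min}$ is the closure of the smooth functions in $\mathcal D_{\max}$. Both define Dirichlet forms containing the constants.

The two domains differ. Near $\Sigma$ we have $\rho=\mathsf d$ on the support of $\nabla u$, so $\mathcal E(u)\lesssim1+\int\mathsf d^{-1}<\infty$ and $u\in\mathcal D_{\max}$. Let $\ell_k(f)$ be the average of the means of $f$ on the upper discs of generation $k$, minus the same average for the lower discs. By Lemma~\ref{lem:chain}, $\ell_\infty=\lim_k\ell_k$ is a continuous functional on $\mathcal D_{\max}$. It vanishes on smooth functions, while $\ell_\infty(u)=1$.

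The two Markov semigroups therefore differ on some $f_0$ with $0\le f_0\le1$. Let $f_t$ be either of the two evolutions and put $\eta_t=\rho f_t$. Then $\eta$ is nonnegative and bounded, and it has constant mass. Off $\Sigma$ we have $\nabla\eta=f\nabla\rho+\rho\nabla f\in L^2_TL^2$. Almost every line parallel to an axis misses $\Sigma$, so $\eta\in L^2_TH^1$. Since smooth functions belong to both domains,
\[
\partial_t\eta=\nabla\cdot(\rho\nabla f)=\Delta\eta-\nabla\cdot(b\eta).
\]
Here the pointwise product $b\eta$ agrees with the distributional one, because $b\in L^1$ and $\eta$ is bounded. We have found two parabolic solutions with initial value $\rho f_0$.
\end{proof}

\appendix
\section{Auxiliary results}

\begin{lemma}\label{lem:kernel}
There is an even probability density $K\simeq\langle\cdot\rangle^{-d-5/2}$ on $\R^d$, with frequencies in the unit ball, such that $|\nabla K|\le K$ and $|\Delta K|\le K/100$. For $i\le j+2$ and every Schwartz function $\phi$, with $\phi_i=2^{id}\phi(2^i\cdot)$,
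\[
K_i*K_j\lesssim K_i,\qquad K_i\lesssim2^{5(j-i)/2}K_j,\qquad|(K_{j+1}-K_j)*\phi_i|\lesssim_\phi4^{i-j}K_i .
\]
\end{lemma}

\begin{proof}
The function $\langle\cdot\rangle^{-d-5/2}$ dominates its first and second derivatives up to a constant. Convolve it with an even, nonnegative, nonzero Schwartz function whose Fourier transform has compact support. Dilating by a large factor and normalizing gives $K$.

The second estimate follows from $K_j(x)\simeq2^{-5j/2}(2^{-j}+|x|)^{-d-5/2}$. For the other two we may take $i=0$ by scaling. We split $\int K_j(y)(\cdots)\dd y$ at $|y|=\langle x\rangle/2$. In the inner region $\langle x-y\rangle\simeq\langle x\rangle$. In the outer region $K_j(y)\lesssim2^{-5j/2}K(x)$, and $K_j$ has mass $\lesssim2^{-5j/2}$ there. This gives $K*K_j\lesssim K$. Next,
\[
K_j*\phi(x)-\phi(x)=\frac12\int K_j(y)\big(\phi(x+y)+\phi(x-y)-2\phi(x)\big)\dd y .
\]
The inner region contributes $\lesssim K(x)\int K_j(y)|y|^2\dd y\lesssim4^{-j}K(x)$, and the outer region $\lesssim2^{-5j/2}K(x)$. Subtracting these identities for $j$ and $j+1$ proves the third estimate.
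\end{proof}

The next lemma refines the splitting in \cite[Remark~2]{GP24}.

\begin{lemma}\label{lem:split}
Let $b\in L^p_TB^{-\gamma}_{p,1}(\T^d)$ with $\gamma\in[0,1]$ and $p\ge\frac2{1-\gamma}$. Then $b=b(A)+c$ with $A\in L^\infty_TL^\infty$ and $c\in L^2_TL^2$. If $\gamma\le\frac23$, we can also write $b=a+c$ with $a$ satisfying \eqref{a} and $c\in L^2_TL^2$.
\end{lemma}

\begin{proof}
Up to its mean, any $a\in L^\infty_TB^{-1}_{\infty,1}$ equals $b(A)$ with the bounded field $A=\nabla\Delta^{-1}a$. This settles $\gamma=1$. For $\gamma<1$ we may assume $p=\frac2{1-\gamma}$, so that $\gamma p=p-2$. For fixed $t$ and a small $\kappa>0$ put
\[
n_j=2^{-\gamma j}\|\Delta_jb\|_{L^p},\qquad n=\sum_jn_j,\qquad\tau_j=\kappa2^j\frac{n_j}n,\qquad g_j=\Delta_jb\,\1_{\{|\Delta_jb|\le\tau_j\}},
\]
omitting indices with $n_j=0$. Let $a=\sum_j\tilde\Delta_jg_j$ and $c=b-a=\sum_j\tilde\Delta_j(\Delta_jb-g_j)$. Then $\|a\|_{B^{-1}_{\infty,1}}\lesssim\kappa$. Moreover,
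\[
\|\Delta_jb-g_j\|_{L^2}^2\le\tau_j^{2-p}\|\Delta_jb\|_{L^p}^p=\kappa^{2-p}n^{p-2}n_j^2,
\]
so $\|c\|_{L^2}\lesssim_\kappa n^{p/2}\in L^2(0,T)$. If $\gamma\le\frac23$, then $p\le6$ and
\[
\|g_j\|_{L^6}^6\le\tau_j^{6-p}\|\Delta_jb\|_{L^p}^p=\kappa^{6-p}2^{4j}n^{p-6}n_j^6 .
\]
Hence $\|a\|_{B^{-2/3}_{6,1}}\lesssim n^{p/6}\in L^6(0,T)$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $2r^\alpha>1$ and let $\rho\ge0$ be a weight on $\R^2$. Suppose that each vertex $Q$ of the binary tree carries a disc $U(Q)$, and that each child $Q'$ of $Q$ carries a bounded connected Lipschitz domain $W(Q')\supset U(Q)\cup U(Q')$. Assume that
\begin{enumerate}[i.]
\item the triples $(W(Q'),U(Q),U(Q'))$ fall into finitely many similarity classes;
\item the sets $W(Q')$ of generation $k$ have overlap bounded uniformly in $k$, and $\rho\gtrsim r^{\alpha k}$ on them.
\end{enumerate}
Let $f$ be of class $H^1$ on each $W(Q')$. Let $f_Q$ be its mean on $U(Q)$, and let $F_k=2^{-k}\sum_Qf_Q$, where the sum is over generation $k$. Then
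\[
\sum_{k\ge0}|F_{k+1}-F_k|\lesssim\Big(\int\rho|\nabla f|^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By Poincar\'e's inequality, $|f_{Q'}-f_Q|^2\le C\int_{W(Q')}|\nabla f|^2$. In two dimensions both sides are invariant under similarities, so $C$ is uniform. Jensen's inequality and ii.\ give
\[
|F_{k+1}-F_k|^2\le2^{-k-1}\sum_{Q'}|f_{Q'}-f_Q|^2\lesssim(2r^\alpha)^{-k}\int\rho|\nabla f|^2 .
\]
The square roots are summable.
\end{proof}

\end{document}
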